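\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\AdS}{\mathrm{AdS}^3}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Hyperideal anti-de Sitter polyhedra]{Angles and metrics of hyperideal anti-de Sitter polyhedra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

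\begin{abstract}
We give a short proof of the theorems of Chen and Schlenker that classify hyperideal polyhedra in anti-de Sitter 3-space by their dihedral angles and by their induced metrics. Signed dihedral angles are additive under subdivision into tetrahedra. This yields the inequalities on the angles, together with a bound that controls degenerations. The only rigidity theorem we quote is Alexandrov's theorem on Euclidean polyhedra. In particular, the case of ideal polyhedra is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hyperbolic polyhedra}

A convex polyhedron in $\HH^3$ whose vertices lie on or beyond the sphere at infinity, and whose edges meet $\HH^3$, can be recovered from either of two kinds of boundary data. The first is the collection of its dihedral angles, which are subject only to linear conditions. This is due to Andreev and Rivin for ideal polyhedra \cite{And,Riv96} and to Bao and Bonahon in general \cite{BB}. The second is the induced metric, which can be any complete hyperbolic metric on a punctured sphere \cite{RivMet,Sch}.

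Danciger, Maloni and Schlenker \cite{DMS} found anti-de Sitter versions of both statements for ideal polyhedra, and Chen and Schlenker \cite{CS} extended them to hyperideal polyhedra. The counterpart of the first statement for convex cores of globally hyperbolic spacetimes was recently completed in \cite{PSS}. Our purpose is to prove the two theorems of \cite{CS} in a simpler way.

\subsection{Anti-de Sitter polyhedra}

On $\R^4$, put $\ip xy=x_1y_1+x_2y_2-x_3y_3-x_4y_4$ and $q(x)=\ip xx$. The anti-de Sitter space $\AdS$ is the region $q<0$ of $\RP^3$. The group $G=\mathrm{SO}_0(2,2)$ induces its isometries that preserve orientation and time-orientation. Polyhedra are always considered up to $G$.

A convex polyhedron $P$ in an affine chart of $\RP^3$ is \emph{hyperideal} if each of its edges meets $\AdS$ and none of its vertices does. It is \emph{degenerate} if it is a polygon, which is then regarded as having two sides. A vertex is \emph{ideal} if $q=0$ there, and \emph{strictly hyperideal} if $q>0$.

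As we check in Section \ref{sec:background}, the faces of $P$ are spacelike. The future-directed faces form a disk, the \emph{top}, and the past-directed faces form another, the \emph{bottom}. Their common boundary, the \emph{equator}, passes through all $N$ vertices. We \emph{mark} $P$ by labelling the vertices with $\Z/N$ in the positive order along the equator. This identifies $\partial P$ with a fixed sphere $\Sigma_{0,N}$ with $N$ marked points, and the equator with a fixed oriented curve $\gamma$ through them that has the top on its left.

If $n,n'$ are unit normals to the two faces at an edge, the exterior \emph{dihedral angle} $\theta$ there is defined by $\cosh\theta=|\ip n{n'}|$. It is taken negative on the equator and positive elsewhere.

\subsection{Main results}

A pair of distinct labels is a \emph{chord}, and a chord which is not an edge of $\gamma$ is a \emph{diagonal}. Two diagonals \emph{cross} if their endpoints alternate. By a \emph{graph} we mean a graph embedded in $\Sigma_{0,N}$, $N\geq4$, that consists of $\gamma$, some top diagonals and some bottom diagonals. A graph is 3-connected exactly when every diagonal of the $N$-gon is crossed by one of its edges. By Steinitz's theorem, this holds for the 1-skeleton of a non-degenerate polyhedron.

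\begin{definition}\label{def:adm}
Let $\Gamma$ be a 3-connected graph with dual graph $\Gamma^*$. We regard a function $\theta:E(\Gamma)\to\R$ also as a function on $E(\Gamma^*)$, and call it \emph{$\gamma$-admissible} if:
\begin{enumerate}[(i)]
\item it is negative on the edges of $\gamma$ and positive on the others;
\item its sum over the boundary of each face of $\Gamma^*$ is non-negative;
\item its sum is positive over each simple circuit of $\Gamma^*$ that crosses $\gamma$ exactly twice and does not bound a face;
\item its sum is positive over each simple path of $\Gamma^*$ that crosses $\gamma$ exactly once, has both ends on the boundary of one face, and is not contained in that boundary.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{CS}}]\label{thm:angles}
Let $\Gamma$ be a 3-connected graph and let $\theta:E(\Gamma)\to\R$. There is a marked hyperideal polyhedron with 1-skeleton $\Gamma$ and dihedral angles $\theta$ if and only if $\theta$ is $\gamma$-admissible. This polyhedron is unique up to isometry.
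\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{CS}}]\label{thm:metrics}
Let $N\geq3$. Taking the induced metric on $\partial P\cap\AdS$ gives a bijection from the marked hyperideal polyhedra with $N$ vertices, degenerate or not, up to isometry, to the complete hyperbolic metrics on the punctured sphere $\Sigma_{0,N}$, up to isotopy. Ideal vertices give cusps and strictly hyperideal vertices give funnels.
\end{theorem}

\subsection{Outline of the proofs and organization}

Like \cite{DMS,CS}, we use the continuity method. Let $\Delta$ be a 3-connected graph which is a triangulation. Let $\cP_\Delta$ be the space of non-degenerate polyhedra whose 1-skeleton is contained in $\Delta$. Let $\cA_\Delta$ be the set of functions on $E(\Delta)$ whose support is a 3-connected graph on which they are $\gamma$-admissible. We will see that $\cA_\Delta$ is convex.

\begin{proposition}\label{prop:necessity}
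The dihedral angles of a non-degenerate hyperideal polyhedron are $\gamma$-admissible, with equality in \textup{(ii)} exactly at the ideal vertices.
\end{proposition}

The angles therefore define a map $\Psi_\Delta:\cP_\Delta\to\cA_\Delta$. The induced metric defines a map $\Phi:\cP\to\cT\setminus\cD$. Here $\cP$ is the space of non-degenerate polyhedra, $\cT$ is the space of complete metrics, and $\cD$ consists of the doubles of polygons. In these three spaces a scale is chosen at each vertex, see Section \ref{ssc:metrics}.

\begin{lemma}\label{lem:proper}
The maps $\Psi_\Delta$ and $\Phi$ are proper.
\end{lemma}

\begin{lemma}\label{lem:local}
The maps $\Psi_\Delta$ and $\Phi$ are local homeomorphisms.
\end{lemma}

So the number of preimages is locally constant, and it remains to find it at one point. Proposition \ref{prop:necessity} is proved in Section \ref{sec:necessity} and Lemma \ref{lem:proper} in Section \ref{sec:properness}. Section \ref{sec:topology} connects arbitrary data to the data of a pyramid. Section \ref{sec:rigidity} proves Lemma \ref{lem:local} and both theorems.

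The simplification has three sources.
\begin{itemize}
\item Each dihedral angle is a difference of two slopes, so the angles are additive. Conditions (ii)--(iv) all reduce to one inequality at a vertex of a tetrahedron. This replaces the extension and doubling arguments of \cite{DMS,CS}.
\item Additivity also bounds all differences of slopes. In a degenerating sequence, a sum of angles that should stay positive then telescopes to zero. This replaces the case analysis of \cite{CS}, which uses the dynamics of translations and the Gauss--Bonnet formula.
\item The degree is computed on an explicit pyramid, whereas \cite{CS} obtains it from the main theorems of \cite{DMS}.
\end{itemize}

Several ideas are borrowed. Summing angles over tetrahedra is modelled on the angle structures of hyperbolic geometry \cite{Riv94}. Single hyperideal anti-de Sitter tetrahedra are studied in \cite{LMSWY}. Applying Alexandrov's theorem to the dual of the truncated polyhedron, and flipping a triangulation towards a fan, both come from \cite{CS}. In place of the Pogorelov map we use the classical projective invariance of infinitesimal rigidity \cite{Izm}. Reducing to a model polyhedron by elementary moves is familiar from the proof of Andreev's theorem \cite{RHD}.

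\section{Background materials}\label{sec:background}

\subsection{Vertices}

Lift $P$ to a convex cone in $\R^4$, generated by vectors $v_i$ that represent its vertices. Put
\[ q_i=q(v_i),\qquad \eps_i=\sqrt{q_i},\qquad K_{ij}=-\ip{v_i}{v_j}. \]
The segment from $v_i$ to $v_j$ meets $\AdS$ if and only if $K_{ij}>\eps_i\eps_j$.

\begin{lemma}\label{lem:gram}
A family of $N\geq3$ vectors represents the vertices of a hyperideal polyhedron in this way if and only if
\begin{equation}\label{eq:gram}
q_i\geq0\quad\text{and}\quad K_{ij}>\eps_i\eps_j\qquad\text{for all } i\neq j.
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be hyperideal and $i\neq j$. Write $v_j=\sum_k c_kv_k-cv_i$, where $k$ runs over the neighbours of $i$ and the $c_k\geq0$ are not all zero. Since $v_j$ is extreme, $c\geq0$. Hence $K_{ij}>0$, and this holds for every chord. If $q_i>0$, let $p_k$ be the orthogonal projection of $v_k$ to $v_i^\perp$. For neighbours $k,l$ of $i$, equal or not,
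\[ \ip{p_k}{p_l}=\ip{v_k}{v_l}-K_{ik}K_{il}/q_i<0 . \]
So $p_j=\sum c_kp_k$ is timelike, which says that $K_{ij}^2>q_iq_j$.

Conversely, assume \eqref{eq:gram}. Choose $s,t>0$ with $sq_1<tK_{12}$ and $tq_2<sK_{12}$. Then $sv_1+tv_2$ has negative product with every $v_i$, so the convex hull lies in an affine chart. No $v_i$ is a non-negative combination of the others, since that would give $q_i<0$.
\end{proof}

In particular, any three or more vertices of $P$ span a hyperideal polyhedron.

For $x\neq0$ with $q(x)\geq0$, let $\arg x$ be the polar angle of $(x_1,x_2)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:arg}
q(x)\geq0,\quad q(y)\geq0,\quad \ip xy<0\quad\Longrightarrow\quad \arg x\neq\arg y .
\end{equation}
Thus $\arg$ orders the vertices cyclically. The order is invariant under $G$, because $G$ is connected. We label the vertices in this order.

\subsection{Slopes and dihedral angles}

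Fix an oriented chord $ij$. Using $G$, choose \emph{adapted coordinates}: $v_i$ and $v_j$ lie in the plane $x_2=x_3=0$, with $x_1>0$ at $v_i$ and $x_1<0$ at $v_j$, and the timelike vectors between them have $x_4>0$. Write $x=x^\parallel+x^\perp$, where $x^\perp=(x_2,x_3)$ lies in a Minkowski plane, whose future we take to be $x_3>0$. For a third vertex $k$ we find $v_k^\parallel=s_kv_i+t_kv_j$ and $q(v_k^\perp)=r_k^2$, where
\begin{equation}\label{eq:str}
s_k=\frac{q_jK_{ik}+K_{ij}K_{jk}}{K_{ij}^2-q_iq_j},\qquad
t_k=\frac{K_{ij}K_{ik}+q_iK_{jk}}{K_{ij}^2-q_iq_j},\qquad
r_k^2=q_k+s_kK_{ik}+t_kK_{jk}.
\end{equation}
So $s_k,t_k>0$ and $r_k>\eps_k$. In particular any three vertices span a space of signature $(2,1)$, that is, a spacelike plane. We can write
\[ v_k^\perp=\pm r_k(\cosh\varphi_k,\sinh\varphi_k). \]
Since $\arg v_i=0$ and $\arg v_j=\pi$, the sign is $+$ exactly when $i,k,j$ are in cyclic order. We call $\varphi_k=\varphi_{ij}(k)$ the \emph{slope} of the plane $ijk$ about $ij$. A change of adapted coordinates adds the same constant to all slopes. If the chord $kl$ crosses $ij$, then
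\begin{equation}\label{eq:cross}
K_{kl}=s_kK_{il}+t_kK_{jl}+r_kr_l\cosh(\varphi_k-\varphi_l).
\end{equation}

Project the cone over $P$ by $x\mapsto x^\perp$. If $j=i+1$, the image lies in one spacelike quadrant. So $ij$ is an edge, between a future-directed and a past-directed face. If $ij$ is a diagonal and an edge, the image is a sector with one side in each spacelike quadrant, so its two faces have the same type. Hence the equator is the cycle $1,2,\dots,N$, and we fix orientations so that this order is the positive one.

In both cases, if the sector runs counterclockwise from $v_k^\perp$ to $v_l^\perp$, the dihedral angle is, with its sign,
\begin{equation}\label{eq:angle}
\theta_{ij}(P)=\varphi_{ij}(k)-\varphi_{ij}(l).
\end{equation}
Here $ijk$ is the face to the left of the oriented edge $ij$, and $ijl$ is the face to its right. We put $\theta_{ij}(P)=0$ if $ij$ is not an edge.

If any chord $kl$ crosses the edge $ij$, then $v_k^\perp$ and $v_l^\perp$ lie in the sector and in opposite quadrants. So $|\varphi_k-\varphi_l|\geq\theta_{ij}$, and \eqref{eq:cross} gives
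\begin{equation}\label{eq:crossineq}
K_{kl}\geq r_kr_l\cosh\theta_{ij}\geq\eps_k\eps_l\cosh\theta_{ij}.
\end{equation}

\subsection{Slopes at infinity}\label{ssc:infinity}

Let $\xi\neq0$ be a null vector. Given $w$ with $\ip\xi w<0$, choose coordinates in which $\xi$ is a positive multiple of $(1,0,0,1)$ and $w$ lies in $x_2=x_3=0$. Then $(x_2,x_3)$ identifies $\xi^\perp/\xi$ with the Minkowski plane. The set of such $w$ is connected, so any two of these identifications differ by a boost. Fix one of them.

A spacelike plane $f$ through $\xi$ determines the spacelike line $(f\cap\xi^\perp)/\xi$. Let $\sigma(f)$ be its slope. If $v_i=\xi$, then $\varphi_{ij}(k)$ equals $\sigma(ijk)$ up to a constant independent of $k$. So \eqref{eq:angle} becomes
\begin{equation}\label{eq:sigma}
\theta_{ij}=\sigma(\text{left face})-\sigma(\text{right face}).
\end{equation}
The unit normals of two spacelike planes $f,g$ through $\xi$ satisfy $|\ip{n_f}{n_g}|=\cosh(\sigma(f)-\sigma(g))$.

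\subsection{Induced metrics}\label{ssc:metrics}

We recall the usual coordinates on Teichm\"uller space, compare \cite{Pen,Ush}. Given a complete hyperbolic metric on $\Sigma_{0,N}$, straighten the arcs of $\gamma$ to geodesics that run into the cusps and are perpendicular to the closed geodesics bounding the funnels. They cut the surface into two hyperideal polygons of $\HH^2$.

A \emph{decoration} is a choice of a horocycle at each cusp and of a number $q_i>0$ at each funnel. It singles out vectors $v_i\in\R^{2,1}$ representing the vertices of each polygon: at a cusp, the horocycle is $\ip x{v_i}=-1$. We obtain numbers $q_i,K^+_{ij}$ from the top polygon and $q_i,K^-_{ij}$ from the bottom polygon, with $K^+=K^-$ on $\gamma$.

Conversely, hyperideal triangles glued by matching their vertex vectors give a complete metric, because the horocycles and the geodesics $v_i^\perp$ close up. So if we triangulate both polygons, the $q_i$ and the numbers $K^\pm_{ij}$ on the $3N-6$ edges are global coordinates on the space $\cT$ of decorated metrics. They are subject only to the inequalities \eqref{eq:gram} on those edges.

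In particular $\partial P$ carries a complete metric, with cusps and funnels as in Theorem \ref{thm:metrics}. Decorating it amounts to choosing the vectors $v_i$ on their rays. We let $\cP$ be the space of non-degenerate polyhedra with such a choice. Decorations do not change the number of polyhedra realizing a metric.

\begin{lemma}\label{lem:bending}
For every chord $kl$ we have $K_{kl}\geq K^+_{kl}$, with equality if and only if $kl$ crosses no top edge of $P$. The same holds for the bottom.
\end{lemma}

\begin{proof}
If $kl$ crosses no top edge, it lies in a top face and equality holds. Otherwise let $ij$ be a top edge crossed by $kl$, so that $K_{ij}=K^+_{ij}$. The chords $ik,il,jk,jl$ cross fewer top edges than $kl$, so we may assume the inequality for them. The right side of \eqref{eq:cross} is increasing in their four values of $K$, by \eqref{eq:str}. The same formula computes $K^+_{kl}$ in the top polygon, where the factor $\cosh(\varphi_k-\varphi_l)$ is $1$. In $P$ this factor is at least $\cosh\theta_{ij}>1$.
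\end{proof}

Let $\cD\subset\cT$ be the set where $K^+=K^-$. A non-degenerate polyhedron has a top edge $kl$ that crosses a bottom edge, and then $K^+_{kl}=K_{kl}>K^-_{kl}$. So only degenerate polyhedra have their metric in $\cD$.

Two marked polyhedra with the same Gram matrix and the same top differ by an element of $G$, since the other components of $\mathrm O(2,2)$ reverse the cyclic order or exchange top and bottom. In particular, \emph{each metric in $\cD$ is induced by exactly one polyhedron}.

\section{Necessity}\label{sec:necessity}

\subsection{Cuts}

A \emph{cut} is a pair $(A,B)$ of disjoint non-empty intervals of $\Z/N$ such that each of the two gaps between them contains at most one vertex. We write $Z$ for the set of the remaining vertices. A cut is \emph{trivial} if $Z=\emptyset$ and $A$ or $B$ is a single vertex. Put
\[ \theta(A,B)=\sum_{a\in A,\ b\in B}\theta_{ab},\qquad S_i=\sum_{j\neq i}\theta_{ij}, \]
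where $\theta$ is extended by zero to all chords.

\begin{lemma}\label{lem:cuts}
Let $\theta$ satisfy \textup{(i)} on a graph $\Gamma$. Then $\Gamma$ is 3-connected and $\theta$ is $\gamma$-admissible if and only if
\begin{equation}\label{eq:C}
S_i\geq0\ \text{ for every vertex } i,\qquad \theta(A,B)>0\ \text{ for every non-trivial cut.}
\end{equation}
\end{lemma}

\begin{proof}
For a cut with $|Z|=2$, the inequality says that some edge crosses the diagonal $Z$. So these cuts express 3-connectedness.

The edges of $\Gamma^*$ dual to top diagonals form a tree, and so do those dual to bottom diagonals. A simple circuit crossing $\gamma$ twice is thus determined by the two edges of $\gamma$ that it crosses. It is dual to the set of edges from $A$ to $B$ for a cut with $Z=\emptyset$, and it bounds a face exactly when this cut is trivial. This accounts for (ii) and (iii).

The boundary of the face dual to a vertex $z$ meets each tree in a subtree. A path as in (iv) crosses one edge $e$ of $\gamma$, and runs from there to that subtree in each tree. The edge $e$ does not contain $z$, or the path would lie in the boundary of the face. So $z$ and $e$ define a cut with $Z=\{z\}$. The path crosses all edges from $A$ to $B$, and apart from these only diagonals at $z$, where $\theta>0$. The shortest such path crosses none of the latter. So (iv) is equivalent to the inequalities with $|Z|=1$.
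\end{proof}

Consequently $\cA_\Delta$ is the convex set defined by \eqref{eq:C}, by $\theta<0$ on $\gamma$, and by $\theta\geq0$ on the diagonals of $\Delta$.

\subsection{Tetrahedra}

By a \emph{tetrahedron} we mean a non-degenerate hyperideal one.

\begin{lemma}\label{lem:tet}
At a vertex $i$ of a tetrahedron $T$, we have $S_i=0$ if $q_i=0$. In general $S_i\geq\kappa q_i$, where $\kappa>0$ depends continuously on the vertex vectors.
\end{lemma}

\begin{proof}
Let $ij$ and $kl$ be the diagonals of $T$, and use coordinates adapted to $ij$. Let $n$ be a unit normal to the face $ikl$. Since $n^\parallel$ is orthogonal to $v_i$, we find
\[ q(n^\perp)=-1+\kappa q_i,\qquad \kappa=\frac{\ip n{v_j}^2}{K_{ij}^2-q_iq_j}>0 . \]
For $m=k,l$, the equation $\ip n{v_m}=0$ reads $\ip{n^\perp}{v_m^\perp}=-t_m\ip n{v_j}$. So $n^\perp$ has products of the same sign with two vectors in opposite spacelike quadrants. It is therefore timelike, and the slope $\varphi$ of its orthogonal line lies between $\varphi_k$ and $\varphi_l$.

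Put $\lambda=\sqrt{1-\kappa q_i}\in(0,1]$ and $b_m=|\varphi-\varphi_m|$. Then
\[ \theta_{ij}=b_k+b_l,\qquad \cosh\theta_{im}=\lambda\cosh b_m,\qquad \theta_{im}<0 . \]
If $\lambda=1$, this gives $S_i=0$. In general $\lambda\cosh b_m\leq\cosh(b_m+\log\lambda)$, and $b_m+\log\lambda\geq0$ because $\lambda\cosh b_m\geq1$. So $|\theta_{im}|\leq b_m+\log\lambda$, and $S_i\geq-2\log\lambda\geq1-\lambda^2$.
\end{proof}

It follows that every tetrahedron satisfies \eqref{eq:C}. Indeed, take a non-trivial cut with $|A|\leq|B|$. Then $\theta(A,B)$ is obtained from $\sum_{a\in A}S_a$ by removing the terms of the edges inside $A$ and of those from $A$ to $Z$. There is at least one such edge, and all of them are equatorial.

\subsection{Additivity}

\begin{lemma}\label{lem:add}
If $P$ is triangulated by tetrahedra without new vertices, then $\theta_{ij}(P)=\sum_T\theta_{ij}(T)$ for every chord $ij$.
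\end{lemma}

\begin{proof}
If $ij$ is not an edge of the triangulation, all terms vanish. Otherwise, the sectors of the tetrahedra containing $ij$ tile the image of $P$ under $x\mapsto x^\perp$, and the sum of the expressions \eqref{eq:angle} telescopes. If $ij$ is an edge of $P$, the result is $\theta_{ij}(P)$. If not, the image is a half-plane or the whole plane, and the result is $0$.
\end{proof}

Every tetrahedron $T$ spanned by vertices of $P$ occurs in such a triangulation: starting from $T$, add the other vertices one at a time and join each to the boundary triangles that it sees \cite[\S4.3]{DRS}. Moreover, a cut of $P$ either induces a cut of a given tetrahedron or has a side which misses it. So all terms are non-negative when we sum Lemma \ref{lem:add} over a cut, and
\begin{equation}\label{eq:mono}
\theta(P)(A,B)\ \geq\ \theta(T)(A,B)\ \geq\ 0\qquad\text{for every cut and every such }T.
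\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:necessity}]
Condition (i) is the sign convention. By Lemmas \ref{lem:tet} and \ref{lem:add}, $S_i=0$ if $q_i=0$ and $S_i>0$ if $q_i>0$.

Given a non-trivial cut, choose four vertices, including those of $Z$, on which it induces a non-trivial cut. If they are coplanar, some vertex of $A\cup B$ lies off their plane, and we substitute it for a chosen vertex on the same side of the cut. We get a tetrahedron $T$ with $\theta(T)(A,B)>0$. Now \eqref{eq:mono} and Lemma \ref{lem:cuts} apply.
\end{proof}

\begin{corollary}\label{cor:slopes}
For any four distinct vertices of $P$, $\ |\varphi_{ij}(k)-\varphi_{ij}(l)|\leq\sum_e|\theta_e(P)|$.
\end{corollary}

\begin{proof}
The left side is zero if the vertices are coplanar. Otherwise it is $|\theta_{ij}(T)|$ for the tetrahedron $T$ that they span. Since $S_i\geq0$ in $T$, this is at most the angle of $T$ at its diagonal through $i$. That angle is $\theta(T)(A,B)$ for the cut whose set $Z$ is the other diagonal of $T$, so \eqref{eq:mono} applies.
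\end{proof}

\section{Properness}\label{sec:properness}

We prove Lemma \ref{lem:proper}, passing to subsequences without comment.

\subsection{Properness of $\Psi_\Delta$}

Let $P_n\in\cP_\Delta$ have angles converging to $\theta\in\cA_\Delta$. Use coordinates adapted to the diagonal $13$ in which $v_2$ has $x_1=x_3=0$. Then $x_4>0$ at $v_1$, $v_2$ and $v_3$. Scale all vertex vectors to Euclidean length $1$, and let $w_i$ be their limits.

From now on $\eps_i$ and $K_{ij}$ refer to the $w_i$, so $K_{ij}\geq\eps_i\eps_j$. We must show that these inequalities are strict. Every diagonal is crossed by an edge where $\theta>0$, so \eqref{eq:crossineq} already gives
\begin{equation}\label{eq:diag}
K_{ij}>\eps_i\eps_j\qquad\text{if $ij$ is a diagonal and }\eps_i\eps_j>0 .
\end{equation}
The vectors $w_1,w_3$ have first coordinates of opposite signs and satisfy $x_4\geq0$. If they were dependent, they would be opposite spacelike vectors, contrary to \eqref{eq:diag}. Also $w_2$ has $x_2\neq0$, since $q(w_2)\geq0$. So $w_1,w_2,w_3$ span the hyperplane $x_3=0$, and \emph{no degenerate hyperplane contains all the $w_i$}.

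\medskip
\noindent\textbf{Step 1.} \emph{If $K_{ij}>\eps_i\eps_j$, then all the planes $ijk$ converge to spacelike planes.}

We can choose coordinates adapted to $ij$ that converge. By Corollary \ref{cor:slopes}, the slopes $\varphi_{ij}(k)$ either all stay bounded, or all tend to $+\infty$, or all tend to $-\infty$. In the last two cases, all the $w_k$ would lie in one of the degenerate hyperplanes $x_3=\pm x_2$.

\medskip
\noindent\textbf{Step 2.} \emph{$K_{ij}>0$ for all $i\neq j$.}

Suppose that $K_{ij}=0$. Then one of $w_i,w_j$ is null; call it $\xi$. Partition the vertices into
\[ A=\{a: w_a=\xi\},\qquad B=\{b:\ip{w_b}\xi<0\},\qquad Z=\{z: w_z\in\xi^\perp,\ w_z\neq\xi\}. \]
Then $|A\cup Z|\geq2$. Also $B\neq\emptyset$, because $\xi^\perp$ is degenerate. Step 1 applies to every chord $ab$ with $a\in A$ and $b\in B$.

Let $z\in Z$. We have $w_z\neq-\xi$, since $\ip{w_z}{w_b}\leq0$. As $w_z$ lies in a spacelike plane through $\xi$, it defines a spacelike vector of $\xi^\perp/\xi$. The quadrant of this vector tells on which side of the chord $ab$ the vertex $z$ lies. So this side does not depend on $a$ or $b$.

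Two vertices $z,z'\in Z$ would lie in opposite quadrants, since $\ip{w_z}{w_{z'}}\leq0$. Then $zz'$ would be a diagonal, and by \eqref{eq:diag} the span of $w_z,w_{z'}$ would have signature $(1,1)$. By Step 1 it would lie in a spacelike plane through $\xi$. This is impossible, as the form is degenerate on the intersection of such a plane with $\xi^\perp$. Hence $|Z|\leq1$.

If $Z=\{z\}$, all triples $(a,z,b)$ have the same cyclic order, so $(A,B)$ is a non-trivial cut. If $Z=\emptyset$, then $\arg w_b\neq\arg\xi$ for $b\in B$ by \eqref{eq:arg}, so $A$ and $B$ are intervals. Here $|A|\geq2$, and $|B|\geq2$ because the $w_i$ span at least three dimensions. So the cut is again non-trivial, and $\theta(A,B)>0$.

On the other hand, the triangles of $\Delta$ that meet both $A$ and $B$ converge to spacelike planes through $\xi$. So for each edge $ab$ of $\Delta$ from $A$ to $B$, the angle $\theta_{ab}$ is given by \eqref{eq:sigma}. Add these expressions. A triangle with all its vertices in $A\cup B$ occurs once on the left and once on the right, so it cancels. The triangles $abz$ all have the same slope, that of $w_z$. They cancel too, since the cycle of neighbours of $z$ passes from $A$ to $B$ as often as from $B$ to $A$. Thus $\theta(A,B)=0$, a contradiction.

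\medskip
\noindent\textbf{Step 3.} \emph{$K_{ij}>\eps_i\eps_j$ for all $i\neq j$.}

Suppose that $K_{ij}=\eps_i\eps_j$. This number is positive by Step 2, so $ij$ is an edge of $\gamma$ by \eqref{eq:diag}. The vector $\xi=\eps_jw_i+\eps_iw_j$ is orthogonal to $w_i$ and $w_j$, hence null. By Step 2 it has negative product with every other $w_k$. So $w_i,w_j,w_k$ span a spacelike plane through $\xi$, whose slope $\sigma$ is that of $w_i$ for every $k$. The limits of the two faces at $ij$ therefore have equal slopes, and $\theta_{ij}=0$. This contradicts (i).

\medskip
By Lemma \ref{lem:gram}, the $w_i$ span a hyperideal polyhedron. The triangles of $\Delta$ still lie in supporting planes, so they triangulate its boundary and its angles are $\theta$. It is non-degenerate because $\theta\neq0$ on $\gamma$. It thus lies in $\cP_\Delta$. \qed

\subsection{Properness of $\Phi$}

Let $P_n\in\cP$ have metrics converging to $h\notin\cD$. We may assume that they have the same 1-skeleton, contained in a triangulation $\Delta$. A top edge $ij$ is crossed by a bottom edge $kl$, and \eqref{eq:crossineq} gives
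\[ K^-_{kl}=K_{kl}\geq r_kr_l\cosh\theta_{ij}. \]
By \eqref{eq:str} and Lemma \ref{lem:bending}, $r_k$ and $r_l$ are at least their values in the top polygon, which have positive limits. So the angles at the top edges are bounded.

The Gram matrices of the top triangles converge. After we normalize one triangle by $G$, all vertex vectors therefore converge. The limit satisfies \eqref{eq:gram} by Lemma \ref{lem:bending}. Its boundary is triangulated by $\Delta$, so its metric is $h$. It is non-degenerate because $h\notin\cD$. \qed

\section{Topology}\label{sec:topology}

\subsection{Connectedness}

For $a\in\Z/N$, let $\Pi_a$ be the graph formed by $\gamma$, all the top diagonals at $a$, and the bottom diagonal joining $a-1$ to $a+1$. It is the 1-skeleton of a pyramid with apex $a$.

\begin{lemma}\label{lem:flips}
Every 3-connected triangulation $\Delta$ starts a sequence $\Delta=\Delta_0,\dots,\Delta_m$ of 3-connected triangulations such that $\Delta_{r-1}\cap\Delta_r$ is 3-connected for each $r$, and $\Delta_m$ contains some $\Pi_a$.
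\end{lemma}

\begin{proof}
A triangulation is 3-connected exactly when no diagonal occurs both on the top and on the bottom. Choose an ear of the bottom triangulation, that is, a vertex $a$ on no bottom diagonal. If some top diagonal does not contain $a$, there is a top triangle $aij$ in which $ij$ is a diagonal. Flip $ij$ to a diagonal $ak$.

A diagonal crossed by no edge of $\Delta\setminus\{ij\}$ would be a bottom edge, and also either a top edge of $\Delta$ or $ak$. There is no such diagonal. So $\Delta\setminus\{ij\}$ is 3-connected, and so is the new triangulation. Each flip raises the degree of $a$, and we end with a triangulation containing $\Pi_a$.
\end{proof}

Every 3-connected graph carries an admissible function, for instance $1$ on its diagonals and $-1/3$ on $\gamma$. Indeed, by 3-connectedness at least $3-|Z|$ edges join the two sides of a cut, and only $2-|Z|$ of them lie in $\gamma$.

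\begin{lemma}\label{lem:conn}
The space $\cT\setminus\cD$ is empty for $N=3$ and connected for $N\geq5$. For $N=4$ it has two components, which are swapped by exchanging top and bottom.
\end{lemma}

\begin{proof}
Triangulate the top and the bottom by the same diagonals. The coordinates $q_i$ and $K^\pm_{ij}-\eps_i\eps_j$ identify $\cT$ with $[0,\infty)^N\times(0,\infty)^{3N-6}$. The subset $\cD$ is defined by equating the $N-3$ coordinates of the top diagonals with those of the bottom diagonals.
\end{proof}

\subsection{Pyramids}

\begin{lemma}\label{lem:pyramid}
For $N\geq4$, there is an ideal polyhedron $P$ with 1-skeleton $\Pi_a$ such that no other marked hyperideal polyhedron has the same 1-skeleton and dihedral angles, and no other has the same induced metric.
\end{lemma}

\begin{proof}
We may take $a=0$. For $t_1<\dots<t_{N-1}$, the vectors
\[ v_0=(0,-1,1,0),\qquad v_j=(-\sinh t_j,\,1,\,0,\,\cosh t_j) \]
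span an ideal pyramid $P$ with 1-skeleton $\Pi_0$, and $K_{0j}=1$. Every ideal polyhedron with this 1-skeleton has this form. To see this, put its base in the plane $x_3=0$, scale the apex so that $x_3=1$, and move its component in that plane, a unit spacelike vector, to $(0,-1,0,0)$. A translation fixing $v_0$ adds any given constant to all the $t_j$.

\emph{Angles.} With $\mu=(t_{j+1}+t_j)/2$ and $\delta=(t_{j+1}-t_j)/2$, the face $(0,j,j+1)$ has unit normal $(-\sinh\mu,\cosh\delta,-\cosh\delta,\cosh\mu)$. So $\theta_{j,j+1}=-\delta$, and the angles determine the $t_j$ up to a constant. Any polyhedron with the same angles is ideal by Proposition \ref{prop:necessity}, so it is $P$.

\emph{Metric.} Let $P'$ have the same decorated metric as $P$. Every chord of $P$ lies in a face, so Lemma \ref{lem:bending} gives $K'\geq K$ on all chords. For a top edge $kl$ of $P'$ we have $K'_{kl}=K^+_{kl}\leq K_{kl}$. So equality holds, and $kl$ crosses no top edge of $P$. The same applies to the bottom. By Lemma \ref{lem:bending} again, $K'=K$ on all edges of $P$, and the triangles $(0,j,j+1)$ lie in the top of $P'$.

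The vectors $u_j=v'_{j+1}-v'_j$, for $1\leq j\leq N-2$, are thus orthogonal to $v'_0$. Their classes modulo $v_0'$ lie in one spacelike quadrant, have lengths $\ell_j=\sqrt{2K_{j,j+1}}$, and have the slopes of those triangles. So for $1\leq j<k\leq N-1$, by \eqref{eq:sigma},
\[ 2K'_{jk}=q(u_j+\dots+u_{k-1})=\sum_{j\leq r<k}\ell_r^2+2\sum_{j\leq r<s<k}\ell_r\ell_s\cosh(\theta'_{0,r+1}+\dots+\theta'_{0,s}). \]
The same formula holds in $P$. From $K'_{j-1,j+1}\geq K_{j-1,j+1}$ we get $\theta'_{0j}\geq\theta_{0j}$ for $2\leq j\leq N-2$. Then $K'_{1,N-1}=K_{1,N-1}$ forces equality throughout. Hence $K'=K$ on all chords, and $P'=P$.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

\subsection{Alexandrov's theorem}

\begin{theorem}[Alexandrov {\cite[Chapter 10]{Ale}}, see also \cite{Whi}]\label{thm:alex}
Triangulate the faces of a 3-dimensional convex polytope in $\R^3$, using only its vertices $p_i$. Suppose that vectors $\dot p_i$ satisfy $(p_i-p_j)\cdot(\dot p_i-\dot p_j)=0$ for every edge $ij$ of the triangulation. Then $\dot p_i=Lp_i+b$ for some skew-symmetric matrix $L$ and some vector $b$.
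\end{theorem}

\begin{corollary}\label{cor:alex}
Let vectors $u_i\in\R^4$ generate the extreme rays of a cone over such a polytope. Suppose that a variation $(\dot u_i)$ preserves to first order all the $q(u_i)$, and the products $\ip{u_i}{u_j}$ along the edges of such a triangulation. Then $\dot u_i=Xu_i$ for some $X\in\mathfrak{so}(2,2)$.
\end{corollary}

\begin{proof}
Rescale each pair $(u_i,\dot u_i)$ and choose linear coordinates so that $u_i=(p_i,1)$. The linear form $\ip{\dot u_i}{\cdot}$ vanishes at $u_i$, so its value at $(p,1)$ is $\dot p_i\cdot(p-p_i)$ for some $\dot p_i\in\R^3$. Then
\[ \ip{\dot u_i}{u_j}+\ip{u_i}{\dot u_j}=-(p_i-p_j)\cdot(\dot p_i-\dot p_j). \]
Theorem \ref{thm:alex} gives $\ip{\dot u_i}{\cdot}=\omega(u_i,\cdot)$ for the alternating form $\omega((x,s),(y,t))=Lx\cdot y+b\cdot(sy-tx)$. Define $X$ by $\ip{X\cdot}{\cdot}=\omega$.
\end{proof}

We now prove Lemma \ref{lem:local}. We consider all tuples of vectors close to the vertices of a non-degenerate polyhedron $P$, allowing $q_i$ to be slightly negative. Three of the vectors, rescaled so that their mutual products are $-1$, form a basis together with their unit normal. So $G$ acts freely and properly. The quotient is a manifold of dimension $4N-6$, or $3N-6$ if we remember only the rays.

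\subsection{Rigidity with respect to induced metrics}

Let $\Delta$ triangulate the faces of $P$, and use the corresponding coordinates on $\cT$. By Corollary \ref{cor:alex} and a count of dimensions, the map $F$ recording the $q_i$ and the $K_{ij}$ for $ij\in E(\Delta)$ is a local diffeomorphism at $P$.

For each triangulation $\Delta'$ of the faces of $P$, define a smooth map $F_{\Delta'}$ near $P$ as follows. Unfold into $\R^{2,1}$ the triangles of $\Delta'$ that belong to one face of $P$. Do this for every face, and record the $q_i$ and the products along the edges of $\Delta$.

The boundary of the convex hull of a nearby tuple is triangulated by some $\Delta'$, and the value of $F_{\Delta'}$ is the same for all $\Delta'$ with this property. This value defines a continuous extension of $\Phi$ to a neighbourhood of $P$.

Projecting the perturbed vertices of a face orthogonally onto its original plane changes their products only at second order, and the projected polygon is its own unfolding. So all the $F_{\Delta'}$ have the same differential as $F$ at $P$. The continuous map $\Phi-F$ agrees at each point with one of the finitely many maps $F_{\Delta'}-F$. Its Lipschitz constant near $P$ is therefore arbitrarily small, and $\Phi$ is a local homeomorphism. It preserves each $q_i$, so it remains a local homeomorphism when we impose $q_i\geq0$ on both sides. \qed

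\subsection{Rigidity with respect to dihedral angles}

Let $P\in\cP_\Delta$. Applied to the triangles of $\Delta$, formula \eqref{eq:angle} defines a smooth map $\Theta$ from the nearby tuples of rays, modulo $G$, to $\R^{E(\Delta)}=\R^{3N-6}$. It extends $\Psi_\Delta$.

\medskip
\noindent\textbf{Step 1.} \emph{If $v_i$ is ideal, then $dS_i=c\,dq_i$ at $P$ with $c>0$, and $S_i$ has the sign of $q_i$ near $P$.}

By \eqref{eq:sigma}, $S_i$ vanishes on the hypersurface $q_i=0$. So near $P$ it is the product of $q_i$ with a smooth function, and we need to know that this function is positive at $P$. Multiply the coordinates $x_1,x_2$ by $1+t$, for small $t>0$. The polyhedron stays hyperideal and keeps its faces, while $q_i$ becomes positive. Fix a tetrahedron $T$ containing $v_i$. Along this path, $S_i\geq S_i(T)\geq\kappa q_i$ by \eqref{eq:mono} and Lemma \ref{lem:tet}.

\medskip
\noindent\textbf{Step 2.} \emph{The differential of $\Theta$ at $P$ is injective.}

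Let $(\dot v_i)$ be in its kernel. By Step 1, and after rescaling the strictly hyperideal vertices, it is tangent to a path on which all $q_i$ are constant. The normals of two adjacent triangles in one face of $P$ agree to first order, since the angle between them stays zero to first order. So the outward unit normal $n_f$ of each face $f$ has a well-defined variation $\dot n_f$.

Truncate $P$ by the half-spaces $\ip x{v_i}\leq0$, for the strictly hyperideal vertices $v_i$. Each half-space removes exactly one vertex. The truncations are disjoint, because $\eps_jv_i+\eps_iv_j$ has negative product with every vertex. The cone dual to the truncated polyhedron thus has as extreme rays the $n_f$ and the strictly hyperideal $v_i$. Its facets are of two kinds:
\begin{itemize}
\item the facet spanned by $v_i,n_f,n_g$, where $f$ and $g$ share an edge ending at a strictly hyperideal vertex $v_i$;
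\item the facet spanned by the $n_f$ for the faces $f$ at an ideal vertex.
\end{itemize}
All products of generators of one facet are stationary. For the first kind they are $q_i$, $0$, $-1$ or $\pm\cosh\theta_e$. For the second kind they have the form $\pm\cosh(\sigma(f)-\sigma(g))$, and $\sigma(f)-\sigma(g)$ is a sum of dihedral angles by \eqref{eq:sigma}.

By Corollary \ref{cor:alex}, after subtracting an element of $\mathfrak{so}(2,2)$ we have $\dot n_f=0$ for all $f$. Then $\dot v_i$ is orthogonal to $n_f$ for each face $f$ at $v_i$, so $\dot v_i\in\R v_i$. The variation is trivial.

\medskip
\noindent\textbf{Step 3.} \emph{Conclusion.}

By Step 2, $\Theta$ is a local diffeomorphism. It remains to check that a nearby tuple with $\Theta\in\cA_\Delta$ lies in $\cP_\Delta$. By Step 1 it has $q_i\geq0$ for all $i$, so it satisfies \eqref{eq:gram}. The triangles of $\Delta$ that subdivide a face of $P$ now form the graph of a piecewise affine function over a convex polygon. The angles between them are non-negative, so this function is concave when heights are measured outwards. The other vertices remain strictly on the inner side. Hence $\Delta$ triangulates the boundary of the convex hull, as required. \qed

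\subsection{The proof of Theorem \ref{thm:angles}}

Necessity is Proposition \ref{prop:necessity}. By Lemmas \ref{lem:proper} and \ref{lem:local} and the convexity of $\cA_\Delta$, all fibres of $\Psi_\Delta$ have the same finite cardinality $d(\Delta)$. If $\Delta\cap\Delta'$ is 3-connected, an admissible function on it has the same fibre under $\Psi_\Delta$ and $\Psi_{\Delta'}$, so $d(\Delta)=d(\Delta')$. If $\Delta$ contains some $\Pi_a$, then $d(\Delta)=1$ by Lemma \ref{lem:pyramid}. So Lemma \ref{lem:flips} gives $d(\Delta)=1$ for every $\Delta$.

Given an admissible $\theta$ on $\Gamma$, choose a triangulation $\Delta\supset\Gamma$ and extend $\theta$ by zero. The fibre of $\Psi_\Delta$ over $\theta$ is the set of polyhedra with 1-skeleton $\Gamma$ and angles $\theta$, and it has exactly one element. \qed

\subsection{The proof of Theorem \ref{thm:metrics}}

We saw in Section \ref{ssc:metrics} that induced metrics are complete, and that the degenerate polyhedra correspond bijectively to $\cD$. By Lemmas \ref{lem:proper} and \ref{lem:local}, the number of preimages under $\Phi$ is constant on each component of $\cT\setminus\cD$. By Lemma \ref{lem:conn}, each component contains the metric of the pyramid of Lemma \ref{lem:pyramid}, or that of its image under $x_3\mapsto-x_3$. So this number is $1$. \qed

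\end{document}
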